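\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\average}{\mathbf{A}}
\newcommand{\pieq}{\pi_{\operatorname{eq}}}
\newcommand{\Xeq}{X_{\operatorname{eq}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Fibres, Neighbourhoods and Diam-Mean Equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauser proved that an action of a locally compact, $\sigma$-compact amenable group on a compact metric space is diam-mean equicontinuous exactly when the map onto its maximal equicontinuous factor is regular. We give a short, self-contained proof in the same generality. It uses no ergodic theorem, no ergodic decomposition and no density estimates. The argument also gives a quantitative form of the theorem for mean equicontinuous actions.
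\end{abstract}

\maketitle

\section{Introduction}

Several weak forms of equicontinuity can be recognised from how close the map $\pieq\colon X\to\Xeq$ onto the maximal equicontinuous factor is to being injective. Mean equicontinuity, for example, amounts to $\pieq$ being an isomorphism for every invariant measure \cite{LTY, DG, FGL}. This note concerns the stronger property of diam-mean equicontinuity, which amounts to almost every fibre being a single point.

Let a locally compact, $\sigma$-compact amenable group $G$, with left Haar measure $|\cdot|$, act on a compact metric space $(X,d)$. For a non-empty closed set $A\subseteq X$ and a left F\o lner sequence $\cF=(F_n)$ put
\[
\Diam_\cF(A):=\limsup_{n\to\infty}\frac{1}{|F_n|}\int_{F_n}\diam(g.A)\dd g .
\]
The supremum $\Diam(A):=\sup_\cF\Diam_\cF(A)$ over all such sequences is the \emph{mean diameter} of $A$. We localise it by setting
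\[
\omega(x):=\inf\{\Diam(A);\ A\text{ is a closed neighbourhood of }x\}.
\]
The action is \emph{diam-mean equicontinuous} if $\omega\equiv0$. A factor map $\pi\colon X\to Y$ is \emph{regular} if $\pi^{-1}(\pi(x))=\{x\}$ holds almost surely for each invariant Borel probability measure on $X$.

The link between these notions was found by Garc\'ia-Ramos \cite{GR} for almost automorphic subshifts. Garc\'ia-Ramos, J\"ager and Ye \cite{GJY} established it for minimal actions of $\mathbb{Z}$, and Haupt \cite{Haupt} for minimal actions of Abelian groups. Haupt, J\"ager and Liu \cite{HJL} treated minimal actions of countable amenable groups with the local Bronstein property. The general result, which does not assume minimality, is due to Hauser. See \cite{HL} for a later application.

\begin{theorem}[{\cite[Theorem 1.1]{Hauser}}]\label{the:main}
An action of a locally compact, $\sigma$-compact amenable group on a compact metric space is diam-mean equicontinuous if and only if $\pieq$ is regular.
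\end{theorem}

As far as we know, the proof in \cite{Hauser} is the only one in this generality. To obtain regularity, it compares fibres with balls in four lemmas and then applies the ergodic decomposition and the pointwise ergodic theorem of Lindenstrauss \cite{Lin}. For the converse, it rewrites diam-mean equicontinuity in terms of densities, uses the genericity of all points in a mean equicontinuous action \cite{FGL}, and runs a covering argument along one F\o lner sequence at a time. It then returns to $\Diam$ by merging countably many F\o lner sequences \cite{FGH}.

We prove Theorem~\ref{the:main} by two direct comparisons. In one direction, a single sequence in $G$ contracts a dense subset of a given fibre to a point $z$, and Fatou's lemma bounds the mean diameter of the fibre by $\omega(z)$. In the other, a slightly thickened fibre is a neighbourhood whose diameter is an upper semicontinuous function of the base point, so that its averages are controlled by invariant measures. Neither comparison loses a constant, and we obtain the following refinement at no extra cost.

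\begin{theorem}\label{the:formula}
If the action is mean equicontinuous and $\pi=\pieq$, then
\[
\sup_{x\in X}\omega(x)
=\sup_{y\in \Xeq}\Diam(\pi^{-1}(y))
=\max_{\mu}\int_X\diam\bigl(\pi^{-1}(\pi(x))\bigr)\dd\mu(x),
\]
where $\mu$ ranges over the invariant Borel probability measures on $X$.
\end{theorem}

Three ideas are taken from earlier work, and we prove what we need of each. Contracting finite subsets of a fibre, and absorbing the contraction into a right translate of a F\o lner set, is the idea of \cite[Lemmas 7.5--7.8]{Hauser}. Our use of one limit point and Fatou's lemma replaces the uniform approximations made there. The quotient in Lemma~\ref{lem:weyl} is the usual one in the theory of mean equicontinuity \cite{LTY, DG, FGL}. Lemma~\ref{lem:averages} is the F\o lner version of a standard fact from ergodic optimization, for which see \cite{SS, Jen}.

\subsection*{Convention}
The group $G$ is fixed as above and need not be unimodular or metrizable. Actions are jointly continuous actions of $G$ on non-empty compact metric spaces. All F\o lner sequences are left F\o lner sequences.

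\section{Preliminaries}

\subsection{F\o lner sequences}
A \emph{F\o lner sequence} consists of compact sets $F_n\subseteq G$ of positive measure such that $|F_n\Delta KF_n|/|F_n|\to0$ for every non-empty compact $K\subseteq G$. Amenability means that such a sequence exists.

Right translation by $h\in G$ multiplies the Haar measure by a constant. Hence, for compact $F$ with $|F|>0$ and bounded Borel $u\colon G\to\mathbb{R}$,
\begin{equation}\label{equ:translate}
\frac1{|F|}\int_F u(gh)\dd g=\frac1{|Fh|}\int_{Fh}u(g)\dd g .
\end{equation}
For the same reason, if $(F_n)$ is F\o lner, then so is $(F_nh_n)$ for any choice of $h_n\in G$. We will apply \eqref{equ:translate} to $u(g)=\diam(g.A)$, which is a supremum of continuous functions and hence Borel.

\subsection{Factor maps}
A \emph{factor map} is a continuous equivariant surjection between actions. An action is \emph{equicontinuous} if its topology is induced by an invariant metric. The map $\pieq\colon X\to\Xeq$ is the factor map onto an equicontinuous action through which all other such maps factor \cite{Aus}.

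\subsection{Invariant measures}
The Borel probability measures on $X$ form a weak* compact metrizable space $\cM(X)$, and the invariant ones form a closed subset $\cM_G(X)$. We write $\mu(f):=\int f\dd\mu$. If $f\colon X\to[0,\infty)$ is upper semicontinuous (\emph{usc}), then $f$ is bounded, and $\mu\mapsto\mu(f)$ is usc by the portmanteau theorem.

Given $x\in X$ and a F\o lner sequence $(F_n)$, the \emph{empirical measure} $\mu_n$ is the image of the normalised Haar measure on $F_n$ under $g\mapsto g.x$. For $h\in G$ and continuous $f$ we have
\[
|\mu_n(f\circ h)-\mu_n(f)|\leq\|f\|_\infty\,|hF_n\Delta F_n|/|F_n|\to0 .
\]
Thus all cluster points of $(\mu_n)$ are invariant, and $\cM_G(X)\neq\emptyset$. This is the Krylov--Bogolyubov argument.

\section{Averages of semicontinuous functions}

For a usc function $f\colon X\to[0,\infty)$ and a F\o lner sequence $\cF=(F_n)$ put
\[
\average_\cF f(x):=\limsup_{n\to\infty}\frac1{|F_n|}\int_{F_n}f(g.x)\dd g
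\qquad\text{and}\qquad
\beta(f):=\max_{\mu\in\cM_G(X)}\mu(f).
\]

\begin{lemma}\label{lem:averages}
Let $f,f_1,f_2,\ldots\colon X\to[0,\infty)$ be usc.
\begin{itemize}
\item[(i)] Every F\o lner sequence $\cF$ satisfies $\sup_{x\in X}\average_\cF f(x)=\beta(f)$.
\item[(ii)] If $f_k$ decreases pointwise to $f$, then $\beta(f_k)\to\beta(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Given $x\in X$, pass to a subsequence of its empirical measures along which $\mu_n(f)\to\average_\cF f(x)$ and $\mu_n\to\mu\in\cM_G(X)$. Semicontinuity gives $\average_\cF f(x)\leq\mu(f)\leq\beta(f)$. Conversely, for any $\mu\in\cM_G(X)$, Fubini's theorem\footnote{Since $X$ is second countable, open subsets of $G\times X$ are countable unions of open rectangles. Hence the usc function $(g,x)\mapsto f(g.x)$ is product measurable.} and Fatou's lemma for uniformly bounded functions give
\[
\mu(f)=\lim_{n\to\infty}\int_X\frac1{|F_n|}\int_{F_n}f(g.x)\dd g\dd\mu(x)
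\leq\mu(\average_\cF f)\leq\sup_{x\in X}\average_\cF f(x).
\]

(ii): Let $c:=\lim_k\beta(f_k)\geq\beta(f)$. The sets $\{\mu\in\cM_G(X);\ \mu(f_k)\geq c\}$ are non-empty, compact and nested. A measure $\mu$ in their intersection satisfies $\mu(f)=\lim_k\mu(f_k)\geq c$.
\end{proof}

\section{Regularity and the diameter of fibres}

Let $\pi\colon X\to Y$ be a factor map and $\rho$ a metric inducing the topology of $Y$. For $r\in[0,1]$ and $x\in X$ consider the thickened fibre and its diameter,
\[
T_r(x):=\{a\in X;\ \rho(\pi(a),\pi(x))\leq r\},
\qquad
\varphi_r(x):=\diam(T_r(x)).
\]
Thus $T_0(x)$ is the fibre through $x$.

\begin{lemma}\label{lem:usc}
Each $\varphi_r$ is usc, and $\varphi_r$ decreases pointwise to $\varphi_0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
The set $\{(r,x);\ \varphi_r(x)\geq c\}$ is a projection of the compact set
\[
\{(r,x,a,b)\in[0,1]\times X^3;\ a,b\in T_r(x),\ d(a,b)\geq c\}.
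\]
So $\varphi_r(x)$ is usc in $(r,x)$. As it is also non-decreasing in $r$, both claims follow.
\end{proof}

\begin{proposition}\label{pro:fibres}
We have $\sup_{y\in Y}\Diam(\pi^{-1}(y))=\beta(\varphi_0)$, and this number vanishes if and only if $\pi$ is regular.
\end{proposition}

\begin{proof}
From $g.T_0(x)=T_0(g.x)$ we get $\Diam_\cF(T_0(x))=\average_\cF\varphi_0(x)$. By Lemma~\ref{lem:averages}(i), $\sup_y\Diam_\cF(\pi^{-1}(y))=\beta(\varphi_0)$ for every $\cF$, which gives the formula. Regularity says that $\varphi_0=0$ almost surely for each $\mu\in\cM_G(X)$, that is, $\beta(\varphi_0)=0$.
\end{proof}

Since the proof works for each $\cF$ separately, it also recovers the equivalence of (i), (ii) and (iii) in \cite[Theorem 5.2]{Hauser}.

\section{Regularity and diam-mean equicontinuity}

\subsection{The Weyl pseudometric}
The function $D(x,x'):=\Diam(\{x,x'\})$ inherits symmetry and the triangle inequality from $d$. It satisfies $D(h.x,h.x')=D(x,x')$ for all $h\in G$, by \eqref{equ:translate} and because $(F_n)\mapsto(F_nh)$ permutes the F\o lner sequences.

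The action is \emph{mean equicontinuous} if, for every $x$, we have $D(x,x')\to0$ as $x'\to x$. By the triangle inequality, this means that $D$ is continuous. Since $D(x,x')\leq\Diam(A)$ for $x,x'\in A$, diam-mean equicontinuity implies mean equicontinuity.

\begin{lemma}\label{lem:weyl}
If $X$ is mean equicontinuous and $\pieq(x)=\pieq(x')$, then $D(x,x')=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the metric space obtained from $(X,D)$ by identifying points at distance zero. The quotient map $X\to Z$ is continuous, so $Z$ is compact. The group acts on $Z$ by isometries, and this action is jointly continuous because $D(g'.a',g.a)\leq D(a',a)+D(g'.a,g.a)$. Hence $X\to Z$ is a factor map onto an equicontinuous action, and it factors through $\pieq$.
\end{proof}

\subsection{Bounding fibres by neighbourhoods}

\begin{proposition}\label{pro:contraction}
Let $P\subseteq X$ be non-empty and closed, with $D\equiv0$ on $P\times P$. Then $\Diam(P)\leq\omega(z)$ for some $z\in X$.
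\end{proposition}

\begin{proof}
Let $(x_i)_{i\geq1}$ be a dense sequence in $P$. For each $k$, the F\o lner averages of $g\mapsto\sum_{i\leq k}d(g.x_1,g.x_i)$ tend to $0$, so this function is smaller than $1/k$ at some $h_k\in G$. After passing to a subsequence, $h_k.x_1$ converges to some $z\in X$. Then $h_k.x_i\to z$ for every $i$.

Let $A$ be a closed neighbourhood of $z$. Each $x_i$ lies in $h_k^{-1}.A$ for all large $k$. Thus, for every $g\in G$,
\[
\diam(g.P)=\sup_{i,j}d(g.x_i,g.x_j)\leq\liminf_{k\to\infty}\diam(gh_k^{-1}.A).
\]
Given a F\o lner sequence $(F_n)$, average this inequality over $g\in F_n$. By Fatou's lemma and \eqref{equ:translate}, there is an index $k_n$ such that $F_n':=F_nh_{k_n}^{-1}$ satisfies
\[
\frac1{|F_n|}\int_{F_n}\diam(g.P)\dd g
\leq\frac1{|F_n'|}\int_{F_n'}\diam(g.A)\dd g+\frac1n .
\]
As $(F_n')$ is F\o lner, the upper limit of the right-hand side is at most $\Diam(A)$. Since $(F_n)$ and $A$ were arbitrary, $\Diam(P)\leq\omega(z)$.
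\end{proof}

\subsection{Bounding neighbourhoods by fibres}

\begin{proposition}\label{pro:thickening}
If $\pi\colon X\to Y$ is a factor map onto an equicontinuous action, then $\omega(x)\leq\beta(\varphi_0)$ for all $x\in X$.
\end{proposition}

\begin{proof}
Choose $\rho$ invariant, so that $g.T_r(x)=T_r(g.x)$. For $r>0$ the set $T_r(x)$ is a closed neighbourhood of $x$. Hence Lemma~\ref{lem:averages}(i) gives
\[
\omega(x)\leq\Diam(T_r(x))=\sup_\cF\average_\cF\varphi_r(x)\leq\beta(\varphi_r).
\]
By Lemmas~\ref{lem:usc} and~\ref{lem:averages}(ii), we have $\beta(\varphi_{1/k})\to\beta(\varphi_0)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{the:main} and~\ref{the:formula}]
Let $\pi=\pieq$. Propositions~\ref{pro:thickening} and~\ref{pro:fibres} show that every action satisfies
\begin{equation}\label{equ:chain}
\sup_{x\in X}\omega(x)\leq\beta(\varphi_0)=\sup_{y\in\Xeq}\Diam(\pi^{-1}(y)).
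\end{equation}
If $X$ is mean equicontinuous, then Proposition~\ref{pro:contraction} applies to every fibre by Lemma~\ref{lem:weyl}, and so equality holds in \eqref{equ:chain}. This is Theorem~\ref{the:formula}.

If $\pi$ is regular, then $\beta(\varphi_0)=0$, and \eqref{equ:chain} gives $\omega\equiv0$. Conversely, if $\omega\equiv0$, then $X$ is mean equicontinuous. Equality in \eqref{equ:chain} then gives $\beta(\varphi_0)=0$, so $\pi$ is regular. This is Theorem~\ref{the:main}.
\end{proof}

\end{document}
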